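\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Commuting roots and the number of homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\let\ge\geqslant
\let\le\leqslant
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{frobenius}{Frobenius theorem \cite{Fro}}
\newtheorem*{yoshida}{Yoshida theorem \cite{Yos}}
\newtheorem*{conjectures}{Asai--Yoshida conjectures \cite{AY}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
Khudyakov proved the Asai--Yoshida conjecture on crossed homomorphisms for the groups \(\Z/p^n\Z \times (\Z/p\Z)^m \times (\Z/p^2\Z)^k\). He deduced that \(\gcd(|G|, |F:F'|)\) divides \(|\Hom(F,G)|\) whenever \(F\) and \(G\) are finite and \(F/F'\) is a cyclic group times a group of cube-free exponent. We give a short, self-contained proof of both results, counting commuting solutions of equations \(x_i^{q_i} = z_i\) by a single induction.
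\end{abstract}

\section{Introduction}

Our subject begins with two divisibility theorems, the second of which contains the first.

\begin{frobenius}
If \(G\) is a finite group, then \(\gcd(|G|, n)\) divides the number of elements \(x \in G\) with \(x^n = 1\).
\end{frobenius}

\begin{yoshida}
If \(G\) is a finite group and \(M\) is a finite abelian group, then \(\gcd(|G|, |M|)\) divides \(|\Hom(M,G)|\).
\end{yoshida}

Asai and Yoshida proposed two extensions of the latter theorem and reduced the first of them to the second.

\begin{conjectures}
Let \(G\) be a finite group.
\begin{enumerate}
\item For every finite group \(F\), the number \(\gcd(|G|, |F:F'|)\) divides \(|\Hom(F,G)|\).
\item For every finite abelian group \(M\) acting on \(G\), the number \(\gcd(|G|,|M|)\) divides the number of crossed homomorphisms \(M \to G\).
\end{enumerate}
\end{conjectures}

The second statement is due to P.~Hall \cite{Hall} for cyclic \(M\), and to Asai and Takegahara \cite{AT} for \(M = \Z/p^n\Z \times (\Z/p\Z)^m\). Khudyakov \cite{Khu}, who also surveys other known cases, proved it for \(M = \Z/p^n\Z \times (\Z/p\Z)^m \times (\Z/p^2\Z)^k\), even with infinite \(G\), and obtained the corresponding case of the first statement. These two main results of \cite{Khu} are Theorems~\ref{thm:crossed} and~\ref{thm:hom} below. Our aim is to prove them more simply.

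The proof in \cite{Khu} first develops a general theorem on families of homomorphisms, based on the tails and \(\phi\)-cores of \cite{KM} and \cite{BKV}. That theorem is used to reduce the problem to finite \(p\)-groups, and then several times inside an induction on \(M\). The induction step needs a lemma on groups with large center, proved by combining two group actions, and three lemmata involving an infinite cover of \(M\).

We instead count commuting elements \(x_i\) which satisfy \(x_i^{q_i} = z_i\) and lie in prescribed unions of double cosets of a \(p\)-subgroup \(H\) (Theorem~\ref{thm:roots}). A problem of this form keeps its form when \(H\) is replaced by a subgroup centralizing an element \(y\), and an equation \(x^q = z\) is replaced by \(x^{q/p} = y\). One induction on \(|H|\) therefore does all the work. We need neither the theorem on families nor the \(\phi\)-cores nor the cover of \(M\). A substitution \(x \mapsto xv\) takes the place of the lemma on large centers, and the factors \(\Z/p\Z\) and \(\Z/p^2\Z\) are handled together.

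Several ideas are borrowed. Counting roots in double cosets goes back to \cite{Hall}, sorting solutions by their cosets comes from \cite{KM}, and passing to centralizers is the method of \cite{Fro} and \cite{Yos}. Most importantly, the closing alternative of our induction is an adaptation of Khudyakov's \cite{Khu}: either one relation can be dropped, or two central elements have a quotient of order at least \(p^2\).

The section ``Crossed homomorphisms'' collects a few standard facts, with proofs. The induction is carried out in the section ``Main theorem'', and ordinary homomorphisms are counted in the section ``The number of homomorphisms''.

\textbf{Notation and Conventions.} Groups act on the right, and \(g^h = h^{-1}gh\). We regard \(M\) and \(G\) as subgroups of the semidirect product \(M \ltimes G\). We write \(F'\) for the commutator subgroup of \(F\), and \(\langle a \rangle_q\) for a cyclic group of order \(q\) with generator \(a\). The letter \(p\) denotes a prime, and \(1\) counts as a power of \(p\).

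Groups may be infinite, and an infinite cardinal is regarded as a multiple of every positive integer. As in \cite{Khu}, \(\gcd(G,n)\) is the least common multiple of those divisors of \(n\) which are orders of subgroups of \(G\). For finite \(G\) it equals \(\gcd(|G|,n)\), by the Sylow theorems.

\section{Crossed homomorphisms}

\begin{definition}
Given an action of a group \(M\) on a group \(G\), a \textit{crossed homomorphism} is a map \(\alpha \colon M \to G\) satisfying \(\alpha(ab) = \alpha(a)^b\alpha(b)\) for all \(a,b \in M\). In other words, \(a \mapsto a\alpha(a)\) is a homomorphism \(M \to M \ltimes G\).
\end{definition}

\begin{example}\label{ex:tuples}
Let \(M = \langle a_1 \rangle_{q_1} \times \dots \times \langle a_r \rangle_{q_r}\). Putting \(x_i = a_i\alpha(a_i)\) identifies the crossed homomorphisms \(M \to G\) with the tuples of pairwise commuting elements \(x_i \in a_iG\) such that \(x_i^{q_i} = 1\).
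\end{example}

The cyclic case rests on a special case of Brauer's lemma \cite{Bra}, with its usual proof by a permutation (see also \cite{BKV}).

\begin{lemma}\label{lem:cyclic}
Let \(H\) be a finite \(p\)-subgroup of a group, and let \(q \ge |H|\) be a power of \(p\). If \(x\) normalizes \(H\) and \(x^q\) centralizes \(H\), then \(y^q = x^q\) for all \(y \in xH\).
\end{lemma}

\begin{proof}
The map \(\sigma \colon h \mapsto x^{-1}hy\) is a permutation of \(H\), and \(\sigma^q\) is the right multiplication by \(x^{-q}y^q \in H\). Hence the order of \(\sigma\) is a power of \(p\). The lengths of its cycles are thus powers of \(p\) not exceeding \(|H| \le q\), so \(\sigma^q\) is the identity.
\end{proof}

All our counting uses the orbit-stabilizer theorem in the following form.

\begin{observation}\label{obs:sort}
Let a finite group \(H\) act on sets \(S\) and \(T\), and let \(t \colon S \to T\) be an equivariant map. If \(\tau \in T\) has stabilizer \(K\), then exactly \(|H:K| \cdot |t^{-1}(\tau)|\) elements of \(S\) lie over the orbit of \(\tau\). In particular, this orbit contributes a multiple of \(|H|\) to \(|S|\) as soon as \(|K|\) divides \(|t^{-1}(\tau)|\).
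\end{observation}

When using this observation, we say that we \textit{sort} \(S\) by \(t\). The action on \(S\) will always be conjugation.

\section{Main theorem}

\begin{theorem}[Khudyakov]\label{thm:crossed}
For any action of \(M = \Z/p^n\Z \times (\Z/p\Z)^m \times (\Z/p^2\Z)^k\) on any group \(G\), the number of crossed homomorphisms \(M \to G\) is a multiple of \(\gcd(G,|M|)\).
\end{theorem}

By Example~\ref{ex:tuples}, this is a special case of the next theorem: take \(E = M \ltimes G\), \(X_i = a_iG\) and \(z_i = 1\), and let \(H\) be any subgroup of \(G\) whose order divides \(|M|\).

\begin{theorem}\label{thm:roots}
Let \(q_1,\dots,q_r\) be powers of \(p\) with \(q_i \le p^2\) for \(i \ge 2\), and let \(H\) be a subgroup of a group \(E\) such that \(|H|\) divides \(q_1 \cdots q_r\). Suppose that the elements \(z_1,\dots,z_r \in E\) centralize \(H\) and that the subsets \(X_1,\dots,X_r \subseteq E\) satisfy \(HX_iH = X_i\). Then \(|H|\) divides the number of solutions of the system
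\[
x_i \in X_i, \qquad x_ix_j = x_jx_i, \qquad x_i^{q_i} = z_i \qquad (1 \le i,j \le r).
\]
\end{theorem}

\begin{proof}
We use induction on \(|H|\) and assume \(H \ne 1\). Note that \(H\) acts on the solutions by conjugation.

\smallskip
\textit{Step 1: the cosets.} Sort the solutions by \((x_1H,\dots,x_rH)\). Let \((g_1H,\dots,g_rH)\) be a tuple that occurs, and let \(K\) be its stabilizer, so that \(Kg_iH = g_iH\) for all \(i\). The solutions lying over this tuple are those of the system with \(g_iH\) in place of \(X_i\). If \(K \ne H\), their number is a multiple of \(|K|\) by induction, so the orbit contributes a multiple of \(|H|\). If \(K = H\), then each \(g_i\) normalizes \(H\). We may therefore assume that each \(X_i\) is a single coset of \(H\) in its normalizer.

\smallskip
\textit{Step 2: the cyclic case.} Suppose that \(q_i = 1\) for all \(i \ge 2\), so that \(|H| \le q_1\). If \((x,z_2,\dots,z_r)\) is a solution, then by Lemma~\ref{lem:cyclic} it remains one when \(x\) is replaced by any element of \(xH = X_1\). So there are either \(0\) or \(|H|\) solutions.

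\smallskip
\textit{Step 3: the remaining case.} After renumbering, \(q = q_r\) is \(p\) or \(p^2\). Call a tuple a \textit{partial solution} if it satisfies all the conditions except possibly \(x_r^q = z_r\), and let \(n(y)\) be the number of partial solutions with \(x_r^{q/p} = y\). The number of solutions is \(\sum_{y^p = z_r} n(y)\). We need two facts.
\begin{enumerate}
\item[(a)] \textit{The number \(\sum_y n(y)\) of all partial solutions is a multiple of \(|H|\).}

Sort them by \((x_1,\dots,x_{r-1})\). The stabilizer \(K\) of this tuple commutes with its entries, so the admissible values of \(x_r\) form a union of cosets of \(K\).

\item[(b)] \textit{If a proper subgroup \(K\) of \(H\) centralizes \(y\), then \(|K|\) divides \(n(y)\).}

This is the induction hypothesis with \(q/p\) and \(y\) in place of \(q_r\) and \(z_r\). It applies because \(|K|\) divides \(q_1 \cdots q_r/p\).
\end{enumerate}

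Now sort the partial solutions by \(y = x_r^{q/p}\). By (b), the orbit of any \(y\) which does not centralize \(H\) contributes a multiple of \(|H|\). Let \(Y\) be the set of those \(y\) which do centralize \(H\) and have \(n(y) \ne 0\). By (a), \(|H|\) divides \(\sum_{y \in Y} n(y)\), and it remains to show that \(|H|\) divides
\[
\Sigma = \sum_{y \in Y,\; y^p = z_r} n(y).
\]

If all elements of \(Y\) have the same \(p\)th power, then \(\Sigma\) is either the empty sum or the sum over all of \(Y\), and we are done.

Otherwise, choose \(y_1,y_2 \in Y\) with \(y_1^p \ne y_2^p\). Each of them commutes with \(H\) and with the entries of some partial solution, hence with every element of every \(X_i\). Both are \((q/p)\)th powers of elements of the coset \(X_r\), so they commute with each other and \(y_1^{-1}y_2 \in H\). The order of \(y_1^{-1}y_2\) is at least \(p^2\), so some power \(v\) of this element has order \(q\).

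The substitution \(x_r \mapsto x_rv\) permutes the partial solutions and multiplies \(x_r^{q/p}\) by the element \(w = v^{q/p}\), which is central in \(H\) and has order \(p\). Thus for \(y \in Y\) we have \(n(yw) = n(y)\), \(yw \in Y\) and \((yw)^p = y^p\). So the terms of \(\Sigma\) fall into groups of \(p\) equal terms. Each term is a multiple of \(|H|/p\), by (b) applied to a subgroup of index \(p\) in \(H\). Hence \(|H|\) divides \(\Sigma\).
\end{proof}

\begin{remark}
The bound \(q_i \le p^2\) is used only to find \(v\) among the powers of \(y_1^{-1}y_2\). The argument does not settle the conjectures for arbitrary abelian groups.
\end{remark}

\section{The number of homomorphisms}

The passage to ordinary homomorphisms is the standard restriction argument (cf.~\cite{AY}).

\begin{theorem}[Khudyakov]\label{thm:hom}
Let \(F\) and \(G\) be finite groups, and let \(F/F'\) be the product of a cyclic group and a group of cube-free exponent. Then \(\gcd(|G|,|F:F'|)\) divides \(|\Hom(F,G)|\).
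\end{theorem}

\begin{proof}
Fix a prime \(p\), and let \(M = F/N\) be the largest abelian \(p\)-quotient of \(F\). This group has the form required in Theorem~\ref{thm:crossed}, and it suffices to show that \(\gcd(|G|,|M|)\) divides \(|\Hom(F,G)|\).

Let \(G\) act on the homomorphisms by conjugation, and sort them by their restrictions to \(N\). The stabilizer of \(\phi|_N\) is the centralizer \(C\) of \(\phi(N)\) in \(G\), and \(M\) acts on \(C\) by \(c^{Nf} = c^{\phi(f)}\).

If a homomorphism \(\psi\) agrees with \(\phi\) on \(N\), then \(\phi(f)\) and \(\psi(f)\) induce the same automorphism of \(\phi(N)\). So \(\phi(f)^{-1}\psi(f)\) lies in \(C\), and it depends only on the coset \(Nf\). Thus \(\psi(f) = \phi(f)\alpha(Nf)\) for a unique map \(\alpha \colon M \to C\). For an arbitrary map \(\alpha \colon M \to C\), this formula gives a homomorphism exactly when \(\alpha\) is a crossed homomorphism. In that case \(\alpha(1) = 1\), so \(\psi\) does agree with \(\phi\) on \(N\).

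By Theorem~\ref{thm:crossed}, the orbit of \(\phi|_N\) therefore contributes a multiple of \(|G:C| \cdot \gcd(|C|,|M|)\), which is a multiple of \(\gcd(|G|,|M|)\).
\end{proof}

\end{document}
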